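\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Resolvent bounds and microlocal uniqueness by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bony, Fujii\'e, Ramond and Zerzeri: the continued resolvent of a semiclassical Schr\"odinger operator is polynomially bounded if and only if uniqueness holds for the microlocal Cauchy problem at the trapped set. Both implications follow from one lemma, which is read off the kernel of the free resolvent. No complex distortion and no WKB construction is needed.

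\medskip
\noindent\textsc{R\'esum\'e.}
On donne une preuve courte d'un th\'eor\`eme de Bony, Fujii\'e, Ramond et Zerzeri : la r\'esolvante prolong\'ee est polynomialement born\'ee si et seulement s'il y a unicit\'e microlocale sur l'ensemble capt\'e. Les deux implications r\'esultent d'un m\^eme lemme, sans distorsion complexe ni construction BKW.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$ and $V\in C_0^\infty(\R^n;\R)$. The subject of this note is the operator
\begin{equation}
P=-h^2\Delta+V(x)
\end{equation}
on $L^2(\R^n)$, for small $h>0$. We write $R(z):L^2_{\rm comp}\to L^2_{\rm loc}$ for the meromorphic continuation of $(P-z)^{-1}$ from $\im z>0$ across the positive real axis (see \cite{DZ}). Its poles are the resonances.

Given $E_0>0$ and $C>0$, let $\Omega=\Omega_h$ be any subset of the disc
\[
\CD=\{z\in\C;\ |z-E_0|<Ch|\ln h|\}.
\]
A \emph{polynomial estimate of the cutoff resolvent in $\Omega$} means that $\Omega$ contains no resonance for small $h$, and that each $\chi\in C_0^\infty(\R^n)$ has an exponent $N$ for which
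\begin{equation}\label{poly}
\|\chi R(z)\chi\|\lesssim h^{-N}
\end{equation}
as $h\to0$, uniformly in $z\in\Omega$.

On the classical side, put $p(x,\xi)=\xi^2+V(x)$ and let $\Phi_t=\exp(tH_p)$ be its Hamiltonian flow. The outgoing and incoming sets and the trapped set at energy $E_0$ are
\[
\Gamma_\pm=\{\rho\in p^{-1}(E_0);\ \Phi_t(\rho)\not\to\infty\text{ as }t\to\mp\infty\},
\qquad K=\Gamma_-\cap\Gamma_+ .
\]

A family $u=u_h\in L^2(\R^n)$ is \emph{polynomially bounded} if $\|u\|\lesssim h^{-N}$ for some $N$. Such a family \emph{vanishes microlocally} near a compact subset of $T^*\R^n$ if $\|\Op(\varphi)u\|=\CO(h^\infty)$ for some $\varphi\in C_0^\infty(T^*\R^n)$ equal to $1$ near that set. \emph{Uniqueness for the microlocal Cauchy problem in $\Omega$} means that, for any $z=z_h\in\Omega$, every polynomially bounded solution of
\begin{equation}\label{cauchy}
\left\{\begin{aligned}
&(P-z)u=0&&\text{microlocally near }K,\\
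&u=0&&\text{microlocally near each point of }\Gamma_-\setminus K,
\end{aligned}\right.
\end{equation}
vanishes microlocally near $K$. Here $h$ may be restricted to a sequence tending to $0$, since one can set $u=0$ for the other values. We prove the main result of \cite{BFRZ17}.

\begin{theorem}[Bony, Fujii\'e, Ramond and Zerzeri]\label{main}
For $P$ and $\Omega$ as above, the following properties are equivalent.
\begin{itemize}
\item[(i)] The cutoff resolvent satisfies a polynomial estimate in $\Omega$.
\item[(ii)] Uniqueness holds for the microlocal Cauchy problem \eqref{cauchy} in $\Omega$.
\end{itemize}
\end{theorem}

The original proof works with the operator $P_\theta$ obtained by a complex distortion of angle $\theta=Mh|\ln h|$. It has three parts. The resolvent of $P_\theta$ is compared with the cutoff resolvent in \cite[Proposition D.1]{BFRZ16}. The implication (ii)$\Rightarrow$(i) is taken from \cite[Section 8]{BFRZ16}. For the converse, \cite{BFRZ17} builds a WKB parametrix for the non-unitary evolution of $P_\theta$, and uses its decay to turn a solution of \eqref{cauchy} into a global quasimode.

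The proof below uses none of these results and stays with $P$. Its main point is that (i)$\Rightarrow$(ii) does not require extending the solution $u$. We follow instead the principle behind Holmgren's theorem: solving the adjoint equation gives uniqueness. Cutting $u$ off near $K$ creates an error carried by trajectories that escape in the future. Property (i) provides incoming solutions of $(P-\bar z)w=g$, and these are negligible on the error when $g$ lives close enough to $K$. One integration by parts concludes.

All we need to know about $R(z)$ is therefore that it is microlocally outgoing (Lemma \ref{out}). The same fact gives (ii)$\Rightarrow$(i), by a contradiction argument in the manner of Burq \cite{Bu} and of \cite{BFRZ16}. Outgoing properties of this kind are well known. Bony and Michel \cite{BM} proved one for resonant states. The idea of reading it off the free kernel appears in Datchev and Vasy \cite[Section 4.1]{DV1} for $|\im z|\lesssim h$, and in Galkowski and Spence \cite[Lemma 5.18]{GS} for real energies. We give a full proof in the logarithmic disc. Datchev and Vasy \cite{DV2} also obtained propagation estimates through trapped sets by positive commutators, in the region $\im z\geq-\CO(h^\infty)$.

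The argument also yields the following fact, a form of which is deduced in \cite{BFRZ17} from the comparison with $P_\theta$.

\begin{corollary}
Suppose that $\Omega$ contains no resonance, and that \eqref{poly} holds for one $\chi$ equal to $1$ on a ball $\{|x|<r\}$ containing $\supp V$. Then \eqref{poly} holds for every $\chi\in C_0^\infty(\R^n)$.
\end{corollary}

Indeed, our proof of (i)$\Rightarrow$(ii) uses only this cutoff, and (ii) gives back (i). Note also that (ii) is automatic when $K=\emptyset$. The next section thus contains a proof, for compactly supported potentials, of the logarithmic resonance free region of Martinez \cite{Ma}.

\section{Proof of Theorem \ref{main}}

Let $B=\{|x|<r\}$ be any ball containing $\supp V$, and set
\[
Z_\pm=\{(x,\xi);\ |x|>r,\ \pm x\cdot\xi>0\}.
\]
The motion is free outside $B$, so a trajectory starting in $Z_\pm$ stays there for $\pm t\geq0$ and tends to infinity as $t\to\pm\infty$. On $p^{-1}(E_0)$ the variable $\xi$ is bounded, and $\frac{d}{dt}|x|^2=4x\cdot\xi$. Hence, for $\rho\in p^{-1}(E_0)$,
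\begin{equation}\label{escape}
\rho\notin\Gamma_\mp\iff\{\Phi_t(\rho);\ \pm t\geq0\}\text{ is unbounded}\iff\{\Phi_t(\rho);\ \pm t\geq0\}\text{ meets }Z_\pm .
\end{equation}
A point of $p^{-1}(E_0)$ with $|x|\geq r$ escapes in at least one time direction. Thus $K$ is a compact invariant subset of $T^*B$.

We use the symbolic calculus \cite[Chapter 4]{Zw} freely. Microlocal vanishing does not depend on the quantization, and we choose $\Op(a)=a(x,hD)$. For $a\in C_0^\infty(T^*\R^n)$, the function $\Op(a)u$ is then smooth and supported in the base projection of $\supp a$. We call $u\in L^2_{\rm loc}$ \emph{tempered} if $\chi u$ is polynomially bounded for each $\chi\in C_0^\infty(\R^n)$. Its microsupport $\MS(u)$ is the closed subset of $T^*\R^n$ defined as follows: $(x,\xi)\notin\MS(u)$ when $\chi u$ vanishes microlocally near $(x,\xi)$, for $\chi=1$ near $x$. The same definition applies to $(P-z)u$. We need three classical facts, which hold uniformly for $z\in\CD$.

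\smallskip
\emph{Ellipticity} \cite[Appendix E.2]{DZ}. If $u$ is tempered and $f=(P-z)u$, then
\begin{equation}\label{ell}
\MS(u)\subset\MS(f)\cup p^{-1}(E_0).
\end{equation}
If moreover $f=\CO(h^\infty)$ in $L^2_{\rm loc}$ and $\MS(u)=\emptyset$, then $u=\CO(h^\infty)$ in $L^2_{\rm loc}$, since $P-z$ is elliptic for large $\xi$.

\smallskip
\emph{Egorov's theorem} \cite{BR}, \cite[Chapter 11]{Zw}. For $a\in C_0^\infty(T^*\R^n)$ and bounded $s$,
\begin{equation}\label{egorov}
e^{isP/h}\Op(a)e^{-isP/h}=\Op(a_s)+\CO_{L^2\to L^2}(h^\infty),
\end{equation}
where $a_s$ is supported in $\Phi_{-s}(\supp a)$ and is bounded with all its derivatives.

\smallskip
\emph{The free resolvent} \cite[Section 3.1]{DZ}, \cite[Section 10.17]{NIST}. The continuation $R_0(z)$ of $(-h^2\Delta-z)^{-1}$ is holomorphic in $\re z>0$. Its kernel is $G(|x-y|)$, where
\begin{equation}\label{hankel}
G(s)=\frac{i}{4h^2}\Big(\frac{\sqrt z}{2\pi hs}\Big)^{\nu}H^{(1)}_\nu\Big(\frac{\sqrt z\,s}{h}\Big),\qquad\nu=\frac n2-1 .
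\end{equation}
The Hankel function $H^{(1)}_\nu(\tau)$ is holomorphic in $\re\tau>0$, and $|H^{(1)}_\nu(\tau)|\lesssim|e^{i\tau}|$ for $\re\tau\geq1$.

\smallskip
Propagation of singularities is usually stated for $|\im z|\lesssim h$, so we check it for $z\in\CD$. If $u$ and $f=(P-z)u$ are tempered, $t\in\R$, and the arc of trajectory from $\rho$ to $\Phi_t(\rho)$ avoids $\MS(f)$, then
\begin{equation}\label{prop}
\rho\notin\MS(u)\ \Longrightarrow\ \Phi_t(\rho)\notin\MS(u).
\end{equation}
Indeed, $u$ is locally polynomially bounded in $H^2$ by interior regularity for $\Delta$. After multiplying $u$ by a cutoff equal to $1$ near the projection of the arc, we may thus assume that $u\in H^2(\R^n)$ and that $u$ and $f$ are polynomially bounded. Apply $\Op(a)$ to Duhamel's formula
\[
u=e^{-it(P-z)/h}u+\frac ih\int_0^te^{-is(P-z)/h}f\,ds,
\]
where $a=1$ near $\Phi_t(\rho)$. If $\supp a$ is small enough, then $\Op(a_t)u$ and $\Op(a_s)f$ are $\CO(h^\infty)$, uniformly for $s$ between $0$ and $t$. Since $|e^{isz/h}|\leq h^{-C|s|}$, \eqref{egorov} gives $\Op(a)u=\CO(h^\infty)$.

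\begin{lemma}\label{out}
Let $u=R(z)f$, where $z\in\CD$ is not a resonance and $f$ is supported in a fixed compact subset of $B$. If $\|f\|$ and $\|u\|_{L^2(B)}$ are polynomially bounded, then $u$ is tempered and
\begin{equation}\label{incl}
\MS(u)\subset\Gamma_+\cup\bigcup_{t\geq0}\Phi_t(\MS(f)).
\end{equation}
\end{lemma}

\begin{proof}
Write $G(s)=e^{i\sqrt{E_0}s/h}b(s)$. Since $|\sqrt z-\sqrt{E_0}|\lesssim h|\ln h|$, \eqref{hankel} shows that $b$ is holomorphic and polynomially bounded near each compact subset of $\{\re s>0\}$, for small $h$. By Cauchy's inequalities, on each compact interval of $(0,+\infty)$ all the derivatives of $b$ are $\CO(h^{-N})$ with a single $N$.

The resolvent identity gives $u=R_0(z)g$, where $g=f-Vu$ is polynomially bounded and supported in a fixed compact subset of $B$. Thus
\[
u(x)=\int e^{i\sqrt{E_0}|x-y|/h}\,b(|x-y|)\,g(y)\,dy\qquad\text{for }|x|\geq r,
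\]
with $|x-y|$ bounded away from $0$. In particular, $u$ is tempered. Let $\alpha,\beta\in C_0^\infty(\R^n)$ satisfy $\supp\alpha\times\supp\beta\subset Z_-$. For $(x,\xi)\in Z_-$ and $|y|\leq r$,
\[
x\cdot\nabla_x\big(\sqrt{E_0}\,|x-y|-x\cdot\xi\big)=\sqrt{E_0}\,\frac{x\cdot(x-y)}{|x-y|}-x\cdot\xi>0 .
\]
Repeated integration by parts in $x$ gives $\int e^{-ix\cdot\xi/h}\alpha(x)u(x)\,dx=\CO(h^\infty)$, uniformly for $\xi\in\supp\beta$. Hence $\beta(hD)\alpha u=\CO(h^\infty)$, and $\MS(u)\cap Z_-=\emptyset$.

Now let $\rho$ lie outside the right-hand side of \eqref{incl}. If $p(\rho)\neq E_0$, then $\rho\notin\MS(u)$ by \eqref{ell}. If $p(\rho)=E_0$, the backward trajectory of $\rho$ avoids $\MS(f)$ and reaches $Z_-$ by \eqref{escape}. Then $\rho\notin\MS(u)$ by \eqref{prop}.
\end{proof}

\emph{We first prove} (ii)$\Rightarrow$(i). Suppose that (ii) holds and (i) fails. Then there are $\chi\in C_0^\infty(\R^n)$, a sequence $h=h_j\to0$, points $z\in\Omega$, and points $\zeta\in\CD$ which are not resonances, such that
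\begin{equation}\label{fail}
|\zeta-z|\leq h^j\qquad\text{and}\qquad\|\chi R(\zeta)\chi\|>h^{-j}.
\end{equation}
If it is \eqref{poly} that fails, take $\zeta=z$. If instead $\Omega$ contains a resonance $z$ for a sequence of $h$, take $\chi=1$ on $\supp V$. The identity $R=R_0-R_0VR_0+R_0VRVR_0$ shows that $z$ is a pole of $\chi R\chi$, so any $\zeta\neq z$ close enough to $z$ satisfies \eqref{fail}.

Choose $B$ so that it also contains $\supp\chi$. By \eqref{fail}, there is $f$ supported in $\supp\chi$ with
\[
\|f\|=\CO(h^\infty)\qquad\text{and}\qquad\|u\|_{L^2(B)}=1,\qquad\text{where }u=R(\zeta)f .
\]
By Lemma \ref{out}, $u$ is tempered and $\MS(u)\subset\Gamma_+$. In particular $\MS(u)$ avoids $\Gamma_-\setminus K$, and $(P-z)u=f+(\zeta-z)u$ is $\CO(h^\infty)$ in $L^2_{\rm loc}$. So the product of $u$ with a cutoff equal to $1$ on $B$ solves \eqref{cauchy}, and (ii) gives $\MS(u)\cap K=\emptyset$.

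The set $\MS(u)$ is closed, and it is invariant under the flow by \eqref{prop}. If it contained a point $\rho$, then $\rho\in\Gamma_+$, and $\Phi_t(\rho)$ would be bounded for $t\leq0$. Any limit point as $t\to-\infty$ would have a bounded full trajectory, and would therefore belong to $\MS(u)\cap K$. Hence $\MS(u)=\emptyset$. Ellipticity now gives $\|u\|_{L^2(B)}=\CO(h^\infty)$, a contradiction.

\medskip
\emph{We now prove} (i)$\Rightarrow$(ii). Let $u$ be a polynomially bounded solution of \eqref{cauchy} with $z\in\Omega$. Choose $\varphi\in C_0^\infty(T^*B)$ equal to $1$ near $K$, such that $(P-z)u$ vanishes microlocally near $\supp\varphi$. Then $v=\Op(\varphi)u\in C_0^\infty(B)$ satisfies
\begin{equation}\label{comm}
(P-z)v=[P,\Op(\varphi)]u+\CO(h^\infty).
\end{equation}
Consider the compact set $F=\MS(u)\cap\supp\nabla\varphi$. It lies in $p^{-1}(E_0)$ by \eqref{ell}. It avoids $K$ by the choice of $\varphi$, and it avoids $\Gamma_-\setminus K$ by \eqref{cauchy}. By \eqref{escape}, the increasing family of open sets $\Phi_{-t}(Z_+)$, $t\geq0$, covers $F$. So there is $T$ such that $\Phi_t(F)\subset Z_+$ for all $t\geq T$. The set $\bigcup_{0\leq t\leq T}\Phi_t(F)$ is compact and disjoint from $K$. We can therefore choose $\psi\in C_0^\infty(T^*B)$ equal to $1$ near $K$, with
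\begin{equation}\label{noreturn}
\Phi_t(F)\cap\supp\psi=\emptyset\qquad\text{for all }t\geq0 .
\end{equation}

Next we solve the adjoint equation. Set
\[
g=\Op(\psi)\Op(\psi)^*v\qquad\text{and}\qquad w=\overline{R(z)\bar g}.
\]
Since $V$ is real, $(P-\bar z)w=g$. By \eqref{poly} with $\chi=1$ on $B$, the norm $\|w\|_{L^2(B)}$ is polynomially bounded, so Lemma \ref{out} applies to $\bar w=R(z)\bar g$. Complex conjugation acts on microsupports by $(x,\xi)\mapsto(x,-\xi)$, which reverses the flow and exchanges $\Gamma_+$ and $\Gamma_-$. Thus $w$ is tempered and
\[
\MS(w)\subset\Gamma_-\cup\bigcup_{t\geq0}\Phi_{-t}(\supp\psi).
\]
Together with \eqref{noreturn}, this shows that $\MS(w)$ avoids $F$, that is,
\begin{equation}\label{disjoint}
\MS(u)\cap\MS(w)\cap\supp\nabla\varphi=\emptyset .
\end{equation}
Since $v\in C_0^\infty(B)$, an integration by parts and \eqref{comm} give
\begin{equation}\label{pair}
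\|\Op(\psi)^*v\|^2=\langle v,(P-\bar z)w\rangle=\langle(P-z)v,w\rangle=\big\langle[P,\Op(\varphi)]u,w\big\rangle+\CO(h^\infty).
\end{equation}
Only the values of $w$ in $B$ enter here, so we may replace $w$ by $\chi w$. Modulo $\CO(h^\infty)$, the symbol of $[P,\Op(\varphi)]$ is supported in $\supp\nabla\varphi$. By \eqref{disjoint}, a partition of unity splits it into two compactly supported symbols, one supported away from $\MS(u)$ and the other away from $\MS(w)$. Each contributes $\CO(h^\infty)$ to \eqref{pair}. Hence
\[
\Op(\psi)^*\Op(\varphi)u=\CO(h^\infty).
\]
Since $\psi=\varphi=1$ near $K$, the function $u$ vanishes microlocally near $K$. Theorem \ref{main} is proved. \qed

\medskip
\noindent\emph{Remark.} It is mentioned in \cite{BFRZ17}, without proof, that pseudodifferential operators of black box type can be treated too. The argument above allows $V$ to be replaced by a symmetric semiclassical pseudodifferential operator $Q$ of order at most $2$, with kernel supported in a fixed compact subset of $B\times B$, provided $p\gtrsim\xi^2$ for large $\xi$. Two points change. The terms $Qu$ and $QRQ$ are controlled by the interior elliptic estimate. In the definition of $w$, one replaces $R(z)$ by its transpose, which also satisfies \eqref{poly}. This transpose is the continued resolvent of $u\mapsto\overline{P\bar u}$, an operator of the same type with principal symbol $p(x,-\xi)$. Long range perturbations, which lie outside Theorem \ref{main}, would require another proof of Lemma \ref{out}.

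\end{document}
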